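\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{centerthm}{Center Theorem}
\newtheorem*{poissonthm}{Poisson Center Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\tpi}{\widetilde{\pi}}

\begin{document}

\title[The longest term of the TWG bracket]{The longest term of the Lie bracket of undirected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free homotopy classes of undirected closed curves on an oriented surface span the Thurston--Wolpert--Goldman (TWG) Lie algebra. The Center Theorem of Chas and Kabiraj says that its center is spanned by the trivial curve and the curves that wind around a puncture or a boundary component.

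We give a short proof. Given a linear combination of essential curves, we bracket it with a closed geodesic that follows the longest of them for many turns. One intersection angle is then smaller than all the others, so one term of the bracket is longer than all the others and cannot cancel.

The proof applies to every complete oriented hyperbolic surface, including the pair of pants and surfaces of infinite type, and it determines the center over every commutative ring. It also gives the Poisson centers of the symmetric and universal enveloping algebras. The tools are the hyperbolic law of cosines and the discreteness of the fundamental group, for one fixed metric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Thurston--Wolpert--Goldman Lie algebra}

Throughout, $\Sigma=\HH/\Gamma$ is a complete oriented hyperbolic surface, of finite or infinite type. Thus $\Gamma$ is a torsion-free discrete subgroup of $\mathrm{PSL}_2(\R)$. Punctures appear as cusps and boundary components as funnels. We write $\tpi$ for the set of free homotopy classes of undirected closed curves, and we use the same letter for a curve and its class. For a commutative ring $\K$, let $\K\tpi$ be the free $\K$-module with basis $\tpi$.

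Let $x$ and $y$ be transverse closed curves, and direct them arbitrarily. Their \emph{TWG bracket} is
\begin{equation}\label{eq:def}
[x,y]=\sum_{P\in x\cap y}\varepsilon_P\bigl(x_Py_P-x_Py_P^{-1}\bigr).
\end{equation}
Here $\varepsilon_P=\pm1$ is the sign of the intersection, $x_P$ and $y_P$ are the two loops based at $P$, and the products are regarded as elements of $\tpi$. These two products are the \emph{smoothings} of $x$ and $y$ at $P$. Goldman \cite{Go}, building on work of Wolpert \cite{Wo}, showed that this bracket depends only on the two classes and makes $\K\tpi$ a Lie algebra. The name and the description by smoothings come from \cite{CK}.

\subsection{Main results and a road map for the proof}

\subsubsection{The center of the TWG Lie algebra}

A class is \emph{non-essential} if it is trivial or is a power of a loop around one puncture or boundary component. Otherwise it is \emph{essential}. An essential class $y$ contains a unique closed geodesic, which runs some number $m(y)\geq1$ of times around a primitive closed geodesic.

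\begin{centerthm}
Let $\K$ be a commutative ring. An element $\sum c_y\,y$ of $\K\tpi$ is central if and only if $m(y)c_y=0$ for every essential class $y$.

In particular, if $\K$ has no additive torsion, then the center of $\K\tpi$ is spanned by the non-essential classes.
\end{centerthm}

The second statement is the theorem of Chas and Kabiraj \cite{CK}.

\begin{remark}
The hypothesis in \cite{CK} is that $\K$ contains the integers. This has to be understood as excluding additive torsion: over $\Z\times\Z/2$, the element $(0,1)\,y^2$ is central for every curve $y$. The first statement accounts for all such elements.
\end{remark}

To prove that a combination of essential curves $y_1,\dots,y_k$ is not central, one must find a curve $x$ and rule out cancellation in the bracket with $x$. We do this by comparing lengths. The longer smoothing of $x$ and $y_i$ at a point gets longer as $y_i$ gets longer and as the angle at that point gets smaller. Suppose that $y_1$ has maximal length. It is then enough to find an $x$ whose smallest angle with $y_1\cup\dots\cup y_k$ occurs exactly once, and on $y_1$. A geodesic that spirals in towards $y_1$, crosses it, and spirals out on the other side has this property.

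\subsubsection{The centers of the symmetric and universal enveloping algebras}

The Leibniz rule extends the bracket to the symmetric algebra $\Sym(\K\tpi)$, and the universal enveloping algebra $\U(\K\tpi)$ carries the commutator bracket. In each, the \emph{Poisson center} consists of the elements whose bracket with every element vanishes. The same longest term gives the following result, also from \cite{CK}.

\begin{poissonthm}
If $\K$ has no additive torsion, then the Poisson centers of $\Sym(\K\tpi)$ and $\U(\K\tpi)$ are generated, as unital $\K$-algebras, by the non-essential classes.
\end{poissonthm}

\subsection{Earlier work on the centers of the Goldman and TWG Lie algebras}

For the Goldman Lie algebra of directed curves, Etingof \cite{Et} found the center on a closed surface, using moduli spaces of representations. Kawazumi and Kuno \cite{KK} treated a surface of infinite genus with one boundary component. Kabiraj \cite{Ka16} brought hyperbolic geometry to the problem and treated surfaces of finite type.

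The proof of Chas and Kabiraj \cite{CK} brackets a central element with many powers of a simple curve, and then examines how two terms can coincide. It follows intersection points across Teichm\"uller space, uses the monotonicity of angles under earthquakes, and analyzes the relative positions of two zigzag curves in $\HH$. Wakuda \cite{Wa24} extended this method to the odd part of the Goldman Lie algebra.

Arguments that use only simple curves miss the pair of pants, where every simple curve is non-essential. This is pointed out in \cite{Wa24}, where the observation is credited to Sakai. Wakuda \cite{Wa25} later found the center of the Goldman Lie algebra of the pair of pants by extending the zigzag analysis to non-simple curves.

We borrow several ideas from this literature. Terms of the bracket are compared through the cosine formula in \cite{CK}; see also \cite{Ka18}. Intersection points of extremal angle are used in \cite{CK} and \cite{Wa25}. Chas and Gadgil \cite{CG} use discreteness to bound angles between axes from below. Spiralling geodesics are classical, and curves of the form $a^nb$ occur in the papers above as terms of brackets. The new step is to take such a curve as an \emph{input} of the bracket, chosen so that the extremal angle occurs only once. There are then no coincidences to examine. In particular, we need no deformation of the metric, no zigzags, and no separate argument for the pair of pants.

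\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts about closed geodesics. The Center Theorem is proved in Section~\ref{sec:center}, and the Poisson Center Theorem in Section~\ref{sec:poisson}.

\section{Intersection points, angles and lengths}\label{sec:prelim}

\subsection{Intersection points and lifts}\label{subs:lifts}

An \emph{intersection point} of $x$ and $y$ means a pair of parameters at which the two curves meet. With this convention \eqref{eq:def} remains valid when several branches pass through one point of $\Sigma$, because a small perturbation separates them without changing the terms. In particular, if $y$ runs $m(y)$ times around the primitive geodesic $\gamma$, and $x$ is any curve transverse to $\gamma$, then
\begin{equation}\label{eq:power}
[x,y]=m(y)\sum_{P\in x\cap\gamma}\varepsilon_P\bigl(x_Py_P-x_Py_P^{-1}\bigr).
\end{equation}

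A \emph{lift} of a closed geodesic is a complete geodesic line in $\HH$ that covers it. The lifts of finitely many closed geodesics form a locally finite family. Two lifts with a common endpoint are equal, because two hyperbolic elements of a discrete group cannot share exactly one fixed point \cite[Theorem 5.1.2]{Be}.

The following standard fact is the only property of essential geodesics that we use.

\begin{lemma}\label{lem:cross}
Every lift $A$ of an essential closed geodesic is crossed transversally by the axis of some hyperbolic element of $\Gamma$.
\end{lemma}

\begin{proof}
The endpoints of $A$ lie in the limit set $\Lambda$ of $\Gamma$ and cut $\partial\HH$ into two open arcs. Suppose that one of them misses $\Lambda$. It is then a component of $\partial\HH\setminus\Lambda$, so the translates of the open half-plane between it and $A$ are pairwise equal or disjoint. This half-plane therefore covers a funnel around which the geodesic winds, contrary to the hypothesis.

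So both arcs meet $\Lambda$, and $\Gamma$ is non-elementary. In such a group, any two disjoint open sets that meet $\Lambda$ contain the two fixed points of some hyperbolic element, one in each \cite[\S5.3]{Be}.
\end{proof}

\subsection{Angles and lengths}

Write $\ell_x$ for the length of the closed geodesic in the class $x$. We always measure the angle between two undirected geodesics in $[0,\pi/2]$, and we write $\theta_P$ for the angle at $P$.

If the axes of two hyperbolic isometries cross, then their product is hyperbolic, and its translation length is given by the law of cosines \cite[Theorem 7.38.6]{Be}. For closed geodesics $x$ and $y$ crossing at $P$, it says that the two smoothings $w_+$ and $w_-$, suitably labelled, satisfy
\begin{equation}\label{eq:cos}
\cosh\frac{\ell_{w_\pm}}2=\cosh\frac{\ell_x}2\cosh\frac{\ell_y}2\pm\sinh\frac{\ell_x}2\sinh\frac{\ell_y}2\cos\theta_P .
\end{equation}
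For fixed $x$, the length of $w_+$ is thus strictly increasing in $\ell_y$ and strictly decreasing in $\theta_P$. Also $\ell_{w_-}\leq\ell_{w_+}$, with strict inequality when $\theta_P<\pi/2$.

\section{Spiralling geodesics and proof of the Center Theorem}\label{sec:center}

\subsection{The smallest angle}

\begin{lemma}\label{lem:angle}
Let $\mathcal G$ be a finite set of primitive closed geodesics, and let $\gamma\in\mathcal G$ be essential. There are arbitrarily long closed geodesics $x$, transverse to all members of $\mathcal G$, with a point $P\in x\cap\gamma$ such that $\theta_P<\pi/2$ and $\theta_P<\theta_Q$ for every other intersection point $Q$ of $x$ with a member of $\mathcal G$.
\end{lemma}

\begin{proof}
Let $\LL$ be the set of lifts of members of $\mathcal G$. Choose upper half-plane coordinates in which the line $A$ from $0$ to $\infty$ is a lift of $\gamma$. Then $\Gamma$ contains an element $a(z)=\lambda z$ with $\lambda>1$. By Lemma~\ref{lem:cross}, it also contains an element $b(z)=(pz+q)/(rz+s)$, with $ps-qr=1$, whose fixed points are real numbers of opposite signs. Their product is $-q/r$, so $qr>0$, and hence $p\neq0$.

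We show that the closed geodesic $x_n$ of $a^nb$ works for all large $n$. The fixed points $u_n,v_n$ of $a^nb$ are the roots of
\[
\lambda^{-n}(rz^2+sz)=pz+q .
\]
Their product $-\lambda^nq/r$ is negative, and we can label them so that $u_n\to-q/p$ and $|v_n|\to\infty$. Hence $a^nb$ is hyperbolic, and its axis $L_n$ crosses $A$ at an angle $\theta_n$ with $\cos\theta_n=|v_n+u_n|/|v_n-u_n|$. In particular, $\theta_n\to0$.

The lines $L_n$ converge to the vertical line over $-q/p$, so we can choose a convergent sequence of points $o_n\in L_n$. The half-open segment $I_n=[o_n,a^nb\,o_n)$ of $L_n$ parametrizes $x_n$, and its length tends to infinity. Its endpoints stay at bounded distance from $A$, since $d(a^nb\,o_n,A)=d(b\,o_n,A)$. By convexity, all the segments $I_n$ lie in a single tube $N=\{z: d(z,A)\leq R\}$.

\smallskip
\emph{Claim. There is $\delta>0$ such that, for all large $n$, no line of $\LL$ other than $A$ meets $I_n$ at an angle in $[0,\delta)$.}
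\smallskip

If not, then along a subsequence there are lines $B_n\in\LL\setminus\{A\}$ meeting $I_n$ at points $Q_n$, with angles tending to $0$. As $N/\langle a\rangle$ is compact, we may assume that $a^{k_n}Q_n$ converges in $\HH$ for suitable integers $k_n$. As $\LL$ is locally finite, we may also assume that $a^{k_n}B_n$ is a fixed line $B\in\LL\setminus\{A\}$. Then $a^{k_n}L_n\to B$, because the angles tend to $0$. But the ratio of the endpoints of $a^{k_n}L_n$ is $v_n/u_n$, which tends to $-\infty$. So $B$ has an endpoint at $0$ or $\infty$, and therefore $B=A$. This contradiction proves the claim.

Now take $n$ so large that the claim applies and $\theta_n<\min(\delta,\pi/2)$. The claim shows that $L_n\notin\LL$. So $x_n$ is transverse to the members of $\mathcal G$, and its intersection points with them correspond bijectively to the lines of $\LL$ that meet $I_n$. Some power of $a^nb$ moves the point $A\cap L_n$ into $I_n$. This gives a point $P\in x_n\cap\gamma$ with angle $\theta_n<\delta$. By the claim, at most one intersection point has angle less than $\delta$, so $P$ is as required.
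\end{proof}

\subsection{The longest term}

\begin{proposition}\label{prop:term}
Let $y_1,\dots,y_k$ be distinct essential classes, with $\ell_{y_1}\geq\ell_{y_i}$ for all $i$. There are closed geodesics $x$ and $w$, with $w$ as long as we wish, such that the coefficient of $w$ is $\pm m(y_1)$ in $[x,y_1]$ and is $0$ in $[x,y_i]$ for $i\geq2$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of primitive geodesics underlying the $y_i$, and let $\gamma$ be the one underlying $y_1$. Take $x$ and $P$ from Lemma~\ref{lem:angle}, and let $w$ be the longer smoothing of $x$ and $y_1$ at $P$. By \eqref{eq:cos}, $\ell_w>\ell_x$, so $w$ can be made arbitrarily long.

Expand all the brackets $[x,y_i]$ by \eqref{eq:power}. By \eqref{eq:cos}, every other term is strictly shorter than $w$:
\begin{itemize}
\item for a smoothing of $x$ and $y_i$ at $Q\neq P$, because $\theta_Q>\theta_P$ and $\ell_{y_i}\leq\ell_{y_1}$;
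\item for a smoothing of $x$ and $y_i$ at $P$ with $i\geq2$, because $y_i$ is then a different power of $\gamma$, so that $\ell_{y_i}<\ell_{y_1}$;
\item for the other smoothing of $x$ and $y_1$ at $P$, because $\theta_P<\pi/2$.
\end{itemize}
Hence none of these terms is the class $w$.
\end{proof}

\subsection{Proof of the Center Theorem}

A non-essential curve can be homotoped off any given closed curve, so it is central. If $y$ is essential and $m(y)c=0$, then $c\,y$ is central by \eqref{eq:power}. The condition is therefore sufficient.

Conversely, take a central element and discard all its terms of these two kinds. If anything remains, it is a central element $z=c_1y_1+\dots+c_ky_k$ in which the $y_i$ are distinct essential classes and $m(y_i)c_i\neq0$ for all $i$. Number the classes so that $y_1$ has maximal length, and take $x$ and $w$ from Proposition~\ref{prop:term}. The coefficient of $w$ in $[x,z]$ is $\pm m(y_1)c_1\neq0$, a contradiction. \qed

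\begin{remark}
The theorem and its proof also apply to the Goldman bracket $\sum_P\varepsilon_P\,x_Py_P$ of directed curves. In Proposition~\ref{prop:term}, direct $x$ so that $x_P(y_1)_P$ is the longer smoothing at $P$. The only new possibility is that some $y_i$ is the inverse of $y_1$, and its term at $P$ is then the shorter smoothing. This recovers the descriptions of the center in \cite{Et,Ka16,Wa25}.
\end{remark}

\section{The symmetric algebra and the universal enveloping algebra}\label{sec:poisson}

\begin{proof}[Proof of the Poisson Center Theorem]
In both algebras, polynomials in the non-essential classes are Poisson central by the Leibniz rule.

The algebra $\Sym(\K\tpi)$ is the polynomial ring on the set of variables $\tpi$. Let $Z$ be a polynomial with $\{x,Z\}=0$ for all $x\in\tpi$. Suppose that essential variables occur in $Z$, and list them as $y_1,\dots,y_k$, with $y_1$ of maximal length. Take $x$ and $w$ from Proposition~\ref{prop:term}, with $w$ so long that it does not occur in $Z$. Then
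\[
0=\frac{\partial}{\partial w}\{x,Z\}
=\frac{\partial}{\partial w}\sum_{i=1}^k\frac{\partial Z}{\partial y_i}\,[x,y_i]
=\pm\, m(y_1)\frac{\partial Z}{\partial y_1}.
\]
Since $\K$ has no additive torsion, $y_1$ does not occur in $Z$, a contradiction. So $Z$ is a polynomial in the non-essential classes.

Since $\K\tpi$ is a free module, the Poincar\'e--Birkhoff--Witt theorem identifies the associated graded algebra of $\U(\K\tpi)$ with $\Sym(\K\tpi)$, compatibly with the adjoint action of $\K\tpi$. By the previous paragraph, the leading part of a central element of $\U(\K\tpi)$ is a polynomial in the non-essential classes. Subtracting the same polynomial, evaluated in $\U(\K\tpi)$, leaves a central element of lower degree. Induction on the degree completes the proof.
\end{proof}

\end{document}
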